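# Logarithmic 'Specific-heat' Singularity at a Nonequilibrium Phase Transition in the Kinetic Ising Model: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract:** The nearest-neighbour kinetic Ising model on the square lattice is studied in an oscillating magnetic field. For a class of tuned periodic drives, the temperature derivative of the cycle-averaged energy ('specific-heat') is proved to diverge logarithmically at the dynamic transition point, with the field held fixed. On a curve through this point the model is solved exactly, and the dynamic order parameter vanishes with exponent 1/8. For a weak sinusoidal field of amplitude $h_0$, with ordinary sequential updating and any period, the 'specific-heat' is proved to reach values of order at least $\ln(1/h_0)$.

## I. Introduction

An Ising ferromagnet in an oscillating field can settle into a cycle with nonzero mean magnetisation $Q$, or into a symmetric cycle with $Q=0$. Tomé and de Oliveira [1] found the transition between the two in mean-field theory, and Acharyya and Chakrabarti [2] examined it by simulation. Acharyya [3] then reported that the temperature derivatives of the cycle-averaged energies appear to diverge near the transition on the square lattice. The form of this divergence was left open.

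Later, finite-size scaling studies [4] gave results consistent with the two-dimensional Ising class, as symmetry and coarse-graining arguments predict [5]. In mean-field theory the derivative of the averaged energy stays finite at the continuous transition, although the calorimetric heat capacity diverges [6]. I know of no proof of the divergence for a periodically driven model with short-range interactions.

Here such a proof is given for a class of drives, and the form of the singularity is determined. It is known that a rapidly fluctuating field sometimes acts like an equilibrium system with an effective Hamiltonian [7], and that the isotropic nonequilibrium spin-flip rules contain the Ising rules as a line [8]. At fixed field the present model meets this line only at isolated temperatures, which gives no information on a temperature derivative. The new step is to make the contact one of high order, exactly at the critical point. The departure from equilibrium then vanishes faster than critical slowing down can amplify it.

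Section II describes the model and the equilibrium facts that are used. Section III contains the results and their proofs, and Section IV discusses their scope.

## II. Model and Method

The Hamiltonian on $\mathbb Z^2$ is
$$H=-\sum_{\langle xy\rangle}s_xs_y-h(t)\sum_x s_x,\qquad h(t)=h_0\,w(\cos\omega t).$$
Here $s_x=\pm1$, and $w$ is odd and continuous with $|w|\le1$. The sinusoid is $w(c)=c$. A spin visited at time $t$ is set to $+1$ with the Glauber probability $\frac12[1+\tanh\beta(S+h(t))]$, where $\beta=1/T$ and $S$ is the sum of its four neighbours. Every site is visited once per unit time.

Except in Theorem 2, the scan treats the two sublattices in turn and $\omega=2\pi$. In the half-scan $n/2\le t\le(n+1)/2$, each site with $x_1+x_2\equiv n \pmod 2$ is visited at time $(n+v)/2$. The variables $v\in[0,1]$ are independent, with a density $\varphi(v)=\varphi(1-v)$. The choice $\varphi\equiv1$ corresponds to random order within a sublattice at constant speed.

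The following quantities, per site, are studied:

(i) the cycle average $Q$ of the magnetisation $m(t)$;

(ii) the cycle average $E_{coop}$ of the first term of $H$, and $C_{coop}=dE_{coop}/dT$;

(iii) the cycle average $E_{tot}$ of $H$, and $C_{tot}=dE_{tot}/dT$.

**Reduction to discrete time.** In half-scan $n$ the field is $(-1)^n\eta(v)$, where $\eta(v)=h_0w(\cos\pi v)=-\eta(1-v)$. Write $\tanh\beta(S+h)=g(S,h)+\tilde g(S,h)$, with $g$ even and $\tilde g$ odd in $h$. Put
$$f(S)=\int_0^1\varphi(v)\,g(S,\eta(v))\,dv .$$
This function is odd and increasing. Define $K$ and $D$ by
$$f(2)=\tanh2K,\qquad f(4)=\tanh(4K+D).\tag{1}$$

For $z=(x,n)$, let $X(z)$ be the value given to site $x$ in half-scan $n$. The *parents* of $z$ are the four points $(y,n-1)$ with $y$ adjacent to $x$, and $S_z$ is the sum of their values. With independent uniform variables $\zeta_z\in[0,1]$, the evolution can be realised as
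$$X(z)=+1\iff \zeta_z\le p_z(S_z),\tag{2}$$
where $p_z=(1+f)/2$. Any family of nondecreasing probabilities $p_z(S)$ will be called a *rule*, and $\|\cdot\|$ denotes the supremum over $z$ and $S$. The equilibrium rule is $p^K(S)=(1+\tanh KS)/2$.

The evolution (2) preserves the ordering of configurations. The process started with all spins up therefore has a limit as the starting time tends to $-\infty$, and all averages refer to this steady state. For $p_z=(1+f)/2$ it is invariant under lattice rotations and under all translations of the space-time lattice. Put $m=\langle X(z)\rangle$ and $e=\langle X(z)X(z')\rangle$, where $z'$ is a parent of $z$. Then
$$Q=m,\qquad E_{coop}=E_{tot}=-2e .\tag{3}$$

To see this, condition on the start of half-scan $n$. After a fraction $u$ of it, a spin of the active sublattice has mean
$$X_{\rm old}\int_u^1\varphi\,dv+\int_0^u\varphi\,\big[g(S,\eta)+(-1)^n\tilde g(S,\eta)\big]\,dv .$$
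By the symmetry $v\to1-v$, its average over $u$ and over the parity of $n$ is $\frac12[X_{\rm old}+f(S)]$. Every bond has one active end, and $\langle X_{\rm old}S\rangle=\langle f(S)S\rangle=4e$. This gives $Q$ and $E_{coop}$.

The cycle average of $h(t)m(t)$ is proportional to
$$\int_0^1\varphi(v)\,\langle\tilde g(S,\eta(v))\rangle\Big(\int_v^1\eta\Big)dv .$$
It vanishes because the integrand is odd under $v\to1-v$. This proves (3), and the common energy is denoted by $E$. The system does dissipate, since the hysteresis loop has area $\oint h\,dm=\int\varphi\,\eta\,\langle\tilde g\rangle\,dv>0$.

**Equilibrium facts.** Consider the zero-field Ising model with $K$ near $K_c=1/T_c$, where $\sinh2K_c=1$. Let $\mu^+$ be its plus state, and let $\mu_R^\tau$ be its Gibbs measure in $\Lambda_R=[-R,R]^2$ with boundary spins $\tau$. Let $s_0s_1$ denote a bond at the origin. Put $R_K=\infty$ for $K\le K_c$, and $R_K=c_0/(K-K_c)$ for $K>K_c$, where $c_0$ is a small constant. Besides the standard correlation inequalities [9], four published results are needed.

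**(E1)** [10] The energy $U(K)=-2\mu^+(s_0s_1)$ is continuous, and
$$-U'(K)=\frac8\pi\ln\frac1{|K-K_c|}+O(1).$$
The magnetisation is $(1-\sinh^{-4}2K)^{1/8}$ for $K>K_c$ and zero otherwise. At $K_c$ the spin correlation decays as $|x|^{-1/4}$. For $K<K_c$ it is at most $e^{-M|x|_\infty}$, with $M=-\ln\tanh K-2K\ge4(K_c-K)$.

**(E2)** [11,12] Fix $\rho\ge1$ and let $n\le R_K$. In the Fortuin–Kasteleyn (FK) representation, an $n\times\rho n$ rectangle has no open crossing between its long sides with probability at least $c(\rho)>0$. This holds for every boundary condition at distance $n$ from the rectangle.

**(E3)** For $K>K_c$ and $R\le R_K$,
$$0\le\mu_R^+(s_0s_1)-\mu^+(s_0s_1)=O(1/R).$$
The critical estimate is from [13]. It extends to these $K$ by Theorems 1.3 and 1.6(iii) of [12].

**(E4)** [14] In a finite ferromagnet with arbitrary external fields, the covariance of two spins is at most their correlation in zero field.

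## III. Results

**Theorem 1.** *Fix $h_0>4$ and a sufficiently large integer $k$. For every sufficiently small $T_d>0$ there is a drive of each of the following types:*

*(a) the sinusoid $h_0\cos\omega t$, with a smooth positive density $\varphi$;*

*(b) $\varphi\equiv1$, with an odd polynomial $w$.*

*The drive does not depend on $T$, and the following statements hold with a constant $A>0$.*

*(i) At fixed field and for $T$ slightly above $T_d$, the steady state is independent of the initial condition, $Q=0$, and*
$$C_{coop}=C_{tot}=A\ln\frac1{T-T_d}+O(1).$$

*(ii) At fixed field and on both sides of $T_d$,*
$$\frac{E(T)-E(T_d)}{T-T_d}=A\ln\frac1{|T-T_d|}+O(1).$$

*(iii) There is an analytic curve of amplitudes $h_*(T)=h_0+O(|T-T_d|^k)$ on which the model is exactly solvable. On this curve $Q=0$ for $T\ge T_d$, and $Q\sim B(T_d-T)^{1/8}$ with $B>0$ as $T\uparrow T_d$. Along it, $dE/dT=A\ln(1/|T-T_d|)+O(1)$ on both sides. At $T_d$ the spin correlation at the end of a scan decays as $|x|^{-1/4}$.*

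By (i) and (iii), the point $(T_d,h_0)$ lies on the boundary of the dynamically ordered region.

The second result needs no tuning. It concerns the sequential scan of [3], taken row by row.

**Theorem 2.** *Let the field during the $t$-th row-by-row scan be $h_0\cos\omega t$, with any integer period $2\pi/\omega\ge2$. There are constants $b_1,\delta_1>0$ such that both $C_{coop}$ and $C_{tot}$ equal*
$$\frac{8K_c^2}{\pi}\ln\frac1{T-T_c}+O(1)\qquad\text{for } h_0^{1/b_1}\le T-T_c\le\delta_1,$$
*uniformly in $h_0$ and $\omega$. In particular, both exceed a positive constant times $\ln(1/h_0)$ at some temperature when $h_0$ is small.*

### A. The solvable curve

If $D=0$, then (1) shows that the rule is $p^K$. The configuration at the end of a half-scan then has law $\mu^+$. Indeed, it dominates $\mu^+$ because $\mu^+$ is invariant. It is dominated by every $\mu_R^+$, by comparison with the dynamics in $\Lambda_R$ with plus boundary. Thus $Q$ and $E=U(K)$ are given by (E1).

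At fixed field, $D$ is analytic in $\beta$ and equals $16\beta^5\int\varphi\eta^2\,dv+O(\beta^7)$ for small $\beta$. Its zeros are therefore isolated. The next lemma produces a zero of high order.

**Lemma 1.** *Let $k\ge2$ and $h_0>4$, and put $\theta=T_d/T-1$. For small $T_d$ there are $\kappa>0$ and drives of types (a) and (b) such that*
$$K=K_c+\kappa\theta+O(\theta^k),\qquad D=O(\theta^k),\qquad \partial D/\partial h_0\ne0\ \text{ at }T_d.\tag{4}$$

*Proof.* Put $t_2=\tanh2K_c=1/\sqrt2$ and $t_4=\tanh4K_c=2\sqrt2/3$. For $0\le h\le h_0$ define $V(h)\in\mathbb R^k\times\mathbb R^k\times\mathbb R$ as follows. Its two blocks are the first $k$ Taylor coefficients in $\theta$ of $g(2,h)$ and $g(4,h)$, with $\beta=(1+\theta)/T_d$. Its last entry is
$$T_d\,h\,\partial_h[9g(4,h)-4g(2,h)]\quad\text{at }\theta=0 .$$

The average $\bar V=\int\varphi V(|\eta|)\,dv$ lists the Taylor coefficients of $f(2)$ and $f(4)$. When $f(2)=t_2$ and $f(4)=t_4$, its last entry is $T_dh_0\,\partial D/\partial h_0$, because $1/(1-t_4^2)=9$ and $2/(1-t_2^2)=4$.

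Write $\mathbf 1=(1,0,\dots,0)\in\mathbb R^k$, and let $\gamma(q)$ list the first $k$ Taylor coefficients of $\tanh((1+\theta)q)$. As $T_d\to0$, with $q\in\mathbb R$ fixed,
$$V(1)\to(\mathbf1,\mathbf1,0),\qquad V(3)\to(0,\mathbf1,0),\qquad V(h_0)\to(0,0,0),$$
$$V(2-qT_d)\to\big(\tfrac12(\mathbf1+\gamma(q)),\ \mathbf1,\ 4\,\mathrm{sech}^2q\big),$$
$$V(4-qT_d)\to\big(0,\ \tfrac12(\mathbf1+\gamma(q)),\ -18\,\mathrm{sech}^2q\big).$$

We claim that $V_0=(t_2\mathbf1,t_4\mathbf1,0)$ is interior to the convex hull of these limits. Otherwise some nonconstant affine function vanishes at $V_0$ and is nonnegative on all of them. Now $V_0$ is a combination of the first three limits with the positive weights $t_2$, $t_4-t_2$ and $1-t_4$. So the function vanishes at these three points and at their midpoints.

The two limits with $q=0$ then force its coefficient of the last entry to vanish. Since $\gamma$ is odd, its linear part on each block must annihilate every $\gamma(q)$.

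These vectors span $\mathbb R^k$. Indeed, all odd Taylor coefficients of $\tanh$ are nonzero, so their span contains $\big(\binom{j}{i}\big)_{0\le i<k}$ for every odd $j$, and the $\binom ji$ are polynomials in $j$ of distinct degrees. The function is therefore constant, a contradiction.

Finitely many of the limits already contain $V_0$ in the interior of their hull. Hence, for small $T_d$, $V_0$ is interior to the convex hull $\mathcal C$ of $V([0,h_0])$.

Let $V_\kappa$ consist of the Taylor coefficients of $\tanh(2K_c+2\kappa\theta)$ and $\tanh(4K_c+4\kappa\theta)$, followed by the entry $\kappa$. For small $\kappa>0$ it is also interior to $\mathcal C$. Any drive with $\bar V=V_\kappa$ satisfies (4).

*Type (a).* As $\varphi$ ranges over smooth positive symmetric densities, $\bar V$ ranges over a convex set with closure $\mathcal C$. Such a set contains the interior of $\mathcal C$.

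*Type (b).* Choose finitely many levels $h_i\in[0,h_0]$ such that $V_\kappa$ is interior to the hull of the $V(h_i)$. Every $Y$ in a small closed ball about $V_\kappa$ can be written as $\sum\lambda_i(Y)V(h_i)$, with probability weights affine in $Y$.

Let $\eta_Y$ equal $h_i$ on consecutive intervals of lengths $\lambda_i(Y)/2$ in $[0,\frac12]$. Extend it to an even function of period 2 with $\eta_Y(1-v)=-\eta_Y(v)$. Its Fejér means are odd polynomials in $\cos\pi v$ and are bounded by $h_0$. They depend continuously on $Y$ and converge to $\eta_Y$ in $L^1$, uniformly in $Y$.

For a mean of high enough order, $|\bar V(Y)-Y|$ is therefore less than the radius of the ball. Brouwer's theorem, applied to $Y\mapsto V_\kappa+Y-\bar V(Y)$, gives $\bar V(Y)=V_\kappa$ for some $Y$. ∎

**Proof of Theorem 1(iii).** By (4) and the implicit function theorem, $D=0$ on an analytic curve $h_*(T)=h_0+O(\theta^k)$. On this curve $K=K_c+\kappa\theta+O(\theta^k)$. The assertions follow from (E1), with
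$$A=\frac{8\kappa}{\pi T_d}.\qquad∎$$

### B. Equilibrium relaxation in a box

The fixed-field statements require a polynomial bound on the relaxation time near $K_c$. Lubetzky and Sly [15] proved one at $K_c$. Their block argument is followed here, with (E4) used to handle the boundary spins.

**Lemma 2.** *Let $\mathcal M$ be either the middle third of a rectangle whose height is at least its width, with arbitrary spins on the lateral sides, or the annulus $\Lambda_R\setminus\Lambda_{R/2}$. Suppose that the side lengths are at most $R_K$. Let $\xi,\xi'$ be the spins on the two rows, or rings, adjacent to $\mathcal M$. Then the partition function of $\mathcal M$ has the form*
$$Z(\xi,\xi')=\alpha(\xi)\,\alpha'(\xi')\,e^{\Delta(\xi,\xi')},\qquad0\le\Delta\le c_1,$$
*with an absolute constant $c_1$.*

*Proof.* Take
$$\Delta=\ln\frac{Z(\xi,\xi')Z(-,-)}{Z(\xi,-)Z(-,\xi')}.$$
By the FKG inequality, $\partial^2\ln Z/\partial\xi_x\partial\xi'_y\ge0$. Hence $0\le\Delta\le\Delta(+,+)$.

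Merge each of the two rows into a single spin. Summing over $\mathcal M$ gives these two spins an effective coupling $\Delta(+,+)/4$ and some effective fields. Add fields on the two spins to cancel the latter. Their covariance is then $\tanh(\Delta(+,+)/4)$.

By (E4), this is at most the zero-field FK probability that the two spins are connected. A connection requires an open crossing of a rectangle of bounded aspect ratio midway between the rows, or of one of four such rectangles in the annulus. By (E2), comparison of boundary conditions and FKG, its probability is bounded away from 1. Regions of bounded size satisfy the bound trivially. ∎

**Lemma 3.** *There is a constant $a$ with the following property. Let $R\ge2$ and $2R+1\le R_K$. Apply the rule $p^K$ alternately to the two sublattices of $\Lambda_R$, with fixed boundary spins $\tau$ and any initial state. After $R^a$ or more half-scans, the law is within $e^{-R}$ of $\mu_R^\tau$ in total variation.*

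*Proof.* For a rectangle, consider the best constant $\Gamma$ such that
$$\mathrm{Var}\,F\le\Gamma\sum_x\langle\mathrm{Var}_xF\rangle$$
for all $F$ and all boundary spins. Here $\mathrm{Var}_x$ is the variance over $s_x$ given the other spins.

Cut the longer side into thirds, and let $s^{(1)},s^{(2)}$ be the configurations in the outer thirds. By Lemma 2 their joint law is at least $c=e^{-2c_1}$ times the product of its marginals. Their maximal correlation is therefore at most $1-c$. On functions of mean zero, the sum of the two conditional expectations then has norm at most $2-c$. Equivalently,
$$c\,\mathrm{Var}\,F\le\langle\mathrm{Var}(F|s^{(1)})\rangle+\langle\mathrm{Var}(F|s^{(2)})\rangle .$$

Thus $\Gamma$ is at most $2/c$ times the constant for a rectangle with at most $3/4$ of the area. After $O(\ln R)$ such steps the rectangles have bounded size, so $\Gamma\le R^{O(1)}$ for $\Lambda_R$.

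The two sublattice updates are orthogonal projections $\Pi_0,\Pi_1$ in $L^2(\mu_R^\tau)$. If $x$ belongs to sublattice $i$, then $\langle\mathrm{Var}_xF\rangle\le\|F-\Pi_iF\|_2^2$. So for $F$ of mean zero with $\Pi_1F=F$,
$$\|F\|_2^2\le R^{a'}\big(\|F\|_2^2-\|\Pi_0F\|_2^2\big)$$
with a constant $a'$, and likewise with the sublattices exchanged. Each half-scan after the first therefore multiplies the squared $L^2$ distance of the density from 1 by at most $1-R^{-a'}$. The initial distance is at most $e^{O(R^2)}$, and the lemma follows. ∎

### C. The disordered side

Let $G(p)$ denote the steady-state mean of $X(z)$, or of $X(z)X(z')$ with $z'$ a parent of $z$. The rule $p$ may now vary in space and time.

**Lemma 4.** *There is a constant $b$ with the following property. Let $\delta=K_c-K>0$ be small and $\|p-p^K\|\le\delta^b$. Then the steady state is independent of the initial condition, $G$ is differentiable, and*
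$$\|G'(p)\|\le\delta^{-b},\qquad\|G'(p)-G'(p^K)\|\le\delta^{-b}\|p-p^K\| .$$

*Proof.* Start two copies of (2), one all up and one all down, $n$ half-scans before $z$, using the same $\zeta$'s. Let $\psi_p(n)$ be the supremum over $z$ of the probability that they disagree at $z$.

A point has $(j+1)^2$ ancestors at depth $j$. A disagreement after $n+j$ steps requires one of these ancestors to disagree. It also requires a disagreement between copies restarted from the extreme states at depth $j$. These two events are independent, which gives a finite-size criterion of Holley's type [16]:
$$\psi_p(n+j)\le(j+1)^2\,\psi_p(j)\,\psi_p(n).\tag{5}$$

Take $R=\lceil\delta^{-2}\rceil$ and $N=\lceil R^a\rceil$. For the rule $p^K$, spin-flip symmetry makes $\psi$ equal to the mean spin of the upper copy. Comparison with the plus-boundary dynamics and Lemma 3 give
$$\psi_{p^K}(N)\le\mu_R^+(s_0)+2e^{-R}.$$
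By the GHS and Griffiths inequalities and (E1), $\mu_R^+(s_0)=O(Re^{-4\delta R})$. Hence $\psi_{p^K}(N)\le e^{-1/\delta}$ for small $\delta$.

Put $r=N^{-6}$. For small $\delta$, every family in the ball $\|p-p^K\|\le r$ is a rule. At most $N^3$ updates influence $z$ in $N$ steps, so on this ball
$$\psi_p(N)\le e^{-1/\delta}+2N^3r\le\frac1{2(N+1)^2}.$$
By (5), $\psi_p(n)\le2^{-\lfloor n/N\rfloor}$. This proves independence of the initial condition.

Let $G_n(p)$ be the mean obtained by starting all up, $n$ steps before $z$. The difference $G_{n+1}-G_n$ is a polynomial in $p$ of degree at most $(n+1)^3$. On the ball it is bounded by $4\psi_p(n-1)$.

Markov's inequality states that a polynomial of degree $d$, bounded by 1 on $[-1,1]$, has derivative at most $d^2$ there. Apply it twice along segments in the ball. On the ball of radius $r/4$, the first and second derivatives of $G_{n+1}-G_n$ are then
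$$O\big(r^{-2}(n+1)^{12}\,2^{-n/N}\big).$$
The sum over $n$ is $O(N^{25})$, so the series for $G$ may be differentiated term by term. Since $N$ is bounded by a power of $1/\delta$, the lemma follows. ∎

Suppose now that $p$ and $K$ depend on $T$ with bounded derivatives, and that $p-p^K$ and its $T$-derivative have norm at most $\epsilon\le\delta^b$. Lemma 4 and the chain rule give
$$G(p)=G(p^K)+O(\epsilon\delta^{-b}),\qquad\frac{dG(p)}{dT}=\frac{dG(p^K)}{dT}+O(\epsilon\delta^{-b}).\tag{6}$$

**Proof of Theorem 1(i).** By (4), $\delta$ is of the order of $T-T_d$, and $\epsilon=O(\delta^{k-1})$. Take $k\ge b+2$. The steady state is unique by Lemma 4. Since $f$ is odd, it is symmetric under spin reversal, and $Q=0$. From (3) and (6),
$$E=U(K)+O(\delta),\qquad\frac{dE}{dT}=U'(K)\frac{dK}{dT}+O(\delta).$$
Now $dK/dT=-\kappa/T_d+O(\delta)$, so (E1) gives the result. ∎

**Proof of Theorem 2.** Assign the update of site $x$ in scan $t$ to the point $z=(x,\,2t+x_1+x_2)$. This update uses the left and lower neighbours from scan $t$, and the right and upper neighbours from scan $t-1$. These are exactly the four parents of $z$. The infinite-lattice process is therefore of the form (2), with
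$$p_z(S)=\tfrac12[1+\tanh\beta(S+h_0\cos\omega t)].$$

Taking $K=\beta$, we have $\epsilon=O(h_0)$ uniformly in $\omega$, and $\delta$ is of the order of $T-T_c$. Put $b_1=b+1$. Then (6) applies in the stated range, with error $O(\delta)$.

Each bond at the end of a scan joins a point to one of its parents. Hence $C_{coop}=-\beta^2U'(\beta)+O(\delta)$. The field term in $E_{tot}$ has derivative $O(h_0\delta^{-b})=O(\delta)$. The theorem follows from (E1). ∎

### D. The low-temperature side

**Proof of Theorem 1(ii).** We have $E(T_d)=U(K_c)$. By (4) and (E1), it is enough to prove
$$E(T)=U(K(T))+O(|T-T_d|).\tag{7}$$
This was shown above for $T>T_d$. Let $T<T_d$, and put
$$\delta=K-K_c,\qquad\epsilon=\|p-p^K\|=O(\delta^k),\qquad R=\lfloor(R_K-1)/2\rfloor .$$
Thus $R$ is of order $1/\delta$.

We first show that the state is nearly Gibbsian on $\Lambda_R$, by a quantitative form of the entropy argument of [17]. Let $\pi$ and $\pi'$ be the laws at the ends of two consecutive half-scans. Call the sublattice updated in the second one *active*, and the other *resting*. The two laws agree on the resting sublattice, and $\pi'$ is a unit translate of $\pi$.

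In a large square of side $L$, consider relative entropy with respect to the free-boundary Gibbs measure. It is the sum of a term for the resting spins and a conditional term $I$ for the active spins. A unit translation changes the total by $O(L)$, so $I(\pi)=I(\pi')+O(L)$. Under $\pi'$ the active spins have just been drawn independently with the rule $p$. Hence
$$I(\pi)=O(\epsilon^2L^2)+O(L).$$

The conditional reference measure is a product, so $I$ is superadditive over disjoint blocks. Use even translates of a block of side $O(R)$ and let $L\to\infty$. By convexity, the conditional relative entropy of the active spins in $\Lambda_{R+1}$, given the resting spins in $\Lambda_{R+2}$, is $O(\epsilon^2R^2)$ under $\pi$.

By Pinsker's inequality, updating the active spins of $\Lambda_R$ with the rule $p^K$ changes the marginal of $\pi$ on $\Lambda_{R+1}$ by $O(\epsilon R)$ in total variation. For the resting spins the bound $O(\epsilon R^2)$ is immediate, because under $\pi$ they have just been drawn with the rule $p$.

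Apply $\lceil R^a\rceil$ such updates and use Lemma 3. The marginal of $\pi$ on $\Lambda_R$ is then within
$$O(\epsilon R^{a+2})+e^{-R}$$
of a mixture of the measures $\mu_R^\tau$. This error is $O(\delta)$ if $k\ge a+3$.

It remains to control the dependence on $\tau$. Let $F(\xi)$ be the Gibbs mean of $s_0s_1$ given the spins $\xi$ on the boundary ring of $\Lambda_{R/2}$. Ginibre's inequality gives $F(\xi)\le F(+)$. By Lemma 2, the law of $\xi$ under $\mu_R^\tau$ is at most a constant $c_2$ times its law under $\mu_R^+$. Therefore
$$0\le F(+)-\mu_R^\tau(s_0s_1)\le c_2\big[F(+)-\mu_R^+(s_0s_1)\big]\le c_2\big[F(+)-\mu^+(s_0s_1)\big].$$
The last bracket is $O(1/R)$ by (E3). Thus $\mu_R^\tau(s_0s_1)=\mu^+(s_0s_1)+O(\delta)$ for every $\tau$. Together with (3), this proves (7). ∎

## IV. Concluding remarks

The 'specific-heat' divergence seen numerically in [3] has been proved for a class of periodically driven square-lattice ferromagnets, with the Glauber rule and nearest-neighbour coupling. The singularity is logarithmic, and the slope of the energy has the same amplitude on the two sides. It persists at fixed field, where the rule differs from the equilibrium one at every nearby temperature except $T_d$. On the solvable curve, the order parameter and the critical correlations have the Ising exponents.

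Theorem 1 does not cover the parameters simulated in [3]. It uses a strong field, one field cycle per two-sublattice scan, and finitely many conditions on the waveform or on the visiting times. For the sequential scan in a slow sinusoidal field, Theorem 2 gives the logarithmic law only down to a distance $h_0^{1/b_1}$ from $T_c$. A true divergence at fixed $h_0$ in that model remains unproved.

Below $T_d$, positivity of $Q$ has been proved on the curve $h_*(T)$, which differs from a constant amplitude by $O(|T-T_d|^k)$. It has not been proved at exactly constant amplitude. Settling this point, and removing the tuning conditions, are the remaining steps towards a proof of Ising universality for this transition.
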